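# Non-negative gauge-invariant Wigner functions for charged particles in classical electromagnetic fields

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask in which fields the gauge-invariant Wigner function of a charged particle can be a true probability distribution. A pure state with a non-negative function exists if and only if the magnetic field has a constant gradient, and these states are exactly the Gaussians in the axial gauge. A mixture of finitely many pure states can have a non-negative function only if the field is real analytic. Conversely, in $d$ dimensions, every field that is analytic in a complex tube and grows at most exponentially admits a strictly positive function with a density operator of rank at most $512^d$. For smooth periodic fields these results give a complete trichotomy. The hydrodynamic equations are used to find all smooth electromagnetic fields in which the function of a pure state stays non-negative in time. Three examples are considered: a quadrupole field, a periodic field and a solenoid.

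## 1 Introduction

The phase space function of Wigner (1932) gives quantum averages the form of classical ones, but it may take negative values. For a charged particle its definition must include a phase factor if it is to be gauge invariant (Stratonovich, 1956; Serimaa *et al*, 1986). We put $\hbar=m=1$, absorb the charge in the potentials, and write the equal-time function of a spinless particle in $\mathbb R^d$ as

$$W(x,p)=\frac1{(2\pi)^d}\int e^{-ip\cdot y}f_x(y)\,dy,\qquad f_x(y)=e^{-i\Gamma(x+y/2,\,x-y/2)}\rho\big(x+\tfrac y2,x-\tfrac y2\big).\tag{1}$$

Here $\rho$ is the density operator, $p$ is the kinetic momentum and

$$\Gamma(a,b)=\int_0^1(a-b)\cdot A\big(b+s(a-b)\big)\,ds.\tag{2}$$

The vector potential $A$ is only assumed to be continuous, and $B_{jk}=\partial_jA_k-\partial_kA_j$.

Levanda and Fleurov (2001) obtained this transformation from the Weyl correspondence and related it to the axial gauge $x\cdot A(x)=0$. They also derived kinetic and hydrodynamic equations for arbitrary fields. Function (1) is their function integrated over the energy variable. The associated calculus is now well developed (Müller, 1999; Măntoiu and Purice, 2004; Lein, 2010), as is the theory of the kinetic equation (Nedjalkov *et al*, 2019; Golse and Möller, 2026). In these works $W$ is a quasi-distribution. They leave open in which fields it can be an actual distribution.

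Without a magnetic field, the pure states with $W\ge0$ are the Gaussians (Hudson, 1974; Soto and Claverie, 1983). Mixed states with $W\ge0$ are only partly understood (Bröcker and Werner, 1995; Mandilara *et al*, 2009; Cerf *et al*, 2025).

The closest earlier work is that of Perepelkin *et al* (2023), who asked whether Hudson's theorem holds for (1). In the singular potential of a flux line they found a Gaussian whose $W$ changes sign. They also found a non-Gaussian state with $W>0$, which away from the line is a gauge transform of a field-free Gaussian. We know of no earlier classification for non-uniform fields.

We call a non-zero state *Wigner-positive* if $W\ge0$; normalization plays no role. Let $N(B)$ be the least rank of a Wigner-positive state in the field $B$, with $N(B)=\infty$ if there is none of finite rank. The following statements will be proved.

**(I)** *$N(B)=1$ if and only if $B$ is affine in $x$. The Wigner-positive pure states are then exactly those that are Gaussian in the axial gauge.*

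**(II)** *If $N(B)<\infty$, then $B$ is real analytic on all of $\mathbb R^d$.*

**(III)** *Suppose that $B$ extends holomorphically to a tube $|{\rm Im}\,\zeta|<r$ in $\mathbb C^d$, where*
$$|B(\zeta)|\le Ce^{C|{\rm Re}\,\zeta|}.\tag{3}$$
*Then $N(B)\le512^d$, whatever the values of $r$ and $C$. The state can be chosen with $W>0$ everywhere.*

**(IV)** *A smooth periodic field has $N(B)=1$ if it is uniform, $2\le N(B)\le512^d$ if it is analytic and non-uniform, and $N(B)=\infty$ otherwise. In the last case Wigner-positive states of infinite rank exist.*

Section 2 reduces positivity to a condition on straight lines, and Section 3 derives (II). Section 4 proves (I) and determines the fields in which a pure state stays Wigner-positive. Section 5 constructs the states in (III). Section 6 presents the examples and proves (IV). Auxiliary estimates are placed in two appendices.

## 2 Wigner-positive states of a charged particle in a magnetic field

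In this section a Wigner-positive state of finite rank is shown to be continuous, nowhere zero, and analytic along every line after parallel transport.

### 2.1 The meaning of positivity

Let $\hat\Pi=-i\nabla-A$. Since $(e^{iy\cdot\hat\Pi}\psi)(x)=e^{-i\Gamma(x+y,x)}\psi(x+y)$, one has

$${\rm tr}\,\rho\,e^{i(k\cdot\hat x+y\cdot\hat\Pi)}=\int e^{ik\cdot x}f_x(y)\,dx.\tag{4}$$

The right hand side is the Fourier transform of $W$. Hence a probability measure that reproduces the statistics of all the observables $k\cdot\hat x+y\cdot\hat\Pi$ must coincide with $W$. Statements (I)–(IV) therefore concern the existence of such a joint distribution.

### 2.2 Continuity and decay of the wave functions

Let $\rho$ be Wigner-positive and of rank $N$. We write $\rho(a,b)=\langle\Psi(a),\Psi(b)\rangle=\sum_j\psi_j(a)\overline{\psi_j(b)}$, with $\Psi\in L^2(\mathbb R^d;\mathbb C^N)$.

For every $y$ we have $\int|f_x(y)|dx\le\|\Psi\|^2$. It follows that $\iint We^{-\varepsilon|p|^2}\le\|\Psi\|^2$ for all $\varepsilon>0$, so $W$ is integrable. Thus $f_x(y)$ agrees almost everywhere with $F(x,y)=\int We^{ip\cdot y}dp$. This function is continuous in $y$ and is bounded by the integrable function $F(x,0)$. For continuous $g$ of compact support,

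$$(\rho g)(a)=2^d\int e^{i\Gamma(a,2x-a)}F(x,2a-2x)\,g(2x-a)\,dx.\tag{5}$$

By dominated convergence, (5) is continuous in $a$ and tends to zero at infinity. These functions span the range of $\rho$, so $\Psi$ has the same two properties.

Each $f_x$ is now continuous and integrable, with a non-negative Fourier transform. It is therefore positive definite, and $|f_x(y)|\le f_x(0)$. This means that

$$|\langle\Psi(a),\Psi(b)\rangle|\le\big|\Psi\big(\tfrac{a+b}2\big)\big|^2.\tag{6}$$

By statement A1 of Appendix A, $\Psi$ decays exponentially.

### 2.3 Reduction to straight lines

For a point $x$ and a vector $u\ne0$, define

$$\Phi_{x,u}(t)=e^{-i\Gamma(x+tu,x)}\Psi(x+tu),\qquad t\in\mathbb R.\tag{7}$$

The phases (2) add along a line, so

$$\langle\Phi_{x,u}(s+t/2),\Phi_{x,u}(s-t/2)\rangle=f_{x+su}(tu).\tag{8}$$

This is positive definite in $t$. Hence *$\Phi_{x,u}$ is a Wigner-positive state in one dimension with no field.*

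The Fourier transformation rotates a field-free Wigner function, so $\hat\Phi_{x,u}$ also obeys (6). Since $\Phi_{x,u}$ is integrable, $\hat\Phi_{x,u}$ is continuous and tends to zero at infinity. By A1 it decays exponentially. Therefore $\Phi_{x,u}$ is holomorphic in a strip around the real axis.

It follows that $\Psi$ has no zeros. Suppose $\Psi(x)=0$. Then (6) gives $\langle\Phi_{x,u}(t),\Phi_{x,u}(-t)\rangle=0$ for real $t$. Continuation to $t=i\eta$ yields $|\Phi_{x,u}(i\eta)|^2=0$ for small $\eta$. Thus $\Psi$ vanishes on every line through $x$, which is impossible.

## 3 Derivation of the analyticity of the field

We now prove (II). Analyticity is first obtained in one ball and is then carried to the whole space.

### 3.1 Analyticity in one ball

Choose $(x_0,u_0)$ so that the span of the values of $\Phi_{x_0,u_0}$ has the largest possible dimension. By continuity the dimension is the same for nearby $(x,u)$. The values of $\hat\Phi_{x,u}$ have the same span as those of $\Phi_{x,u}$. Moreover, $\hat\Phi_{x,u}$ depends continuously on $(x,u)$ in the uniform norm.

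The constants in A1 are therefore uniform near $(x_0,u_0)$. There the functions $\Phi_{x,u}$ are holomorphic and uniformly bounded in a fixed strip, and $\Phi'_{x,u}(0)$ is continuous in $x$. Since $u\cdot\nabla\Psi=\Phi_{x,u}'(0)+i(u\cdot A)\Psi$ for an open set of vectors $u$, the function $\Psi$ is $C^1$ near $x_0$.

We may assume that $\psi_1(x_0)\ne0$. Introduce the gauge-invariant quantities

$$g_j=\psi_j\bar\psi_1,\qquad J=\bar\psi_1(\nabla-iA)\psi_1.$$

If $\phi_j$ are the components of $\Phi_{x,u}$, then $g_j=\phi_j\bar\phi_1$ and $u\cdot J=\phi_1'\bar\phi_1$ along the line. Cauchy's inequalities give, for $(x,u)$ near $(x_0,u_0)$,

$$|(u\cdot\nabla)^kg_j|+|(u\cdot\nabla)^k(u\cdot J)|\le C^{k+1}k!.\tag{9}$$

Take $2d-1$ vectors $u_i$ near $u_0$, any $d$ of which are independent. By compactness of the unit sphere, there is $c>0$ such that for every $\xi$ at least $d$ of them satisfy $|u_i\cdot\xi|\ge c|\xi|$.

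Let $\chi_k$ be cut-off functions supported near $x_0$ and equal to one on a fixed smaller ball $O$. They can be chosen with $|\partial^\alpha\chi_k|\le(Ck)^{|\alpha|}$ for $|\alpha|\le k$ (Hörmander, 1990, Theorem 1.4.2). For a given $\xi$, we integrate by parts $k$ times along each of the $d$ selected directions. These directions form a basis, so (9) yields

$$|\widehat{\chi_kg_j}(\xi)|+|\widehat{\chi_kJ}(\xi)|\le C(Ck/|\xi|)^k,\qquad k=1,2,\dots$$

These bounds are the standard criterion for real analyticity on $O$ (Hörmander, 1990, Proposition 8.4.2).

Shrink $O$ so that $\psi_1=|\psi_1|e^{iS}\neq0$ there. Then $v=\nabla S-A={\rm Im}J/g_1$ is analytic in $O$. For $b\in O$, the state in the axial gauge centred at $b$ is $\Psi^b(a)=e^{-i\Gamma(a,b)}\Psi(a)$. For $a\in O$ its components are

$$\psi_j^b(a)=\frac{g_j(a)}{\sqrt{g_1(a)}}\exp\Big(iS(b)+i\int_b^av\cdot dl\Big),\tag{10}$$

where the path is straight. Hence $\Psi^b$ is analytic in $O$.

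### 3.2 Continuation in the axial gauge

We use the following case of the cross theorem (Siciak, 1969; Zaharyuta, 1976; Jarnicki and Pflug, 2011).

*Let $Q$ be an open real cube in a polydisc $D\subset\mathbb C^d$, and let $\Sigma_0$ be a disc in a plane domain $\Sigma$. Suppose that a function on $(Q\times\Sigma)\cup(D\times\Sigma_0)$ is holomorphic on each slice $\{u\}\times\Sigma$ with $u\in Q$, and on each slice $D\times\{t\}$ with $t\in\Sigma_0$. Then it extends holomorphically to a neighbourhood of that set.*

Fix $b\in O$, the cube $Q=(-1,1)^d$ and a bounded polydisc $D\supset Q$. For small $\varepsilon$, the function $\Psi^b(b+tu)$ is holomorphic for $u\in D$ and $|t|<2\varepsilon$. For real $u\neq0$ it equals $\Phi_{b,u}(t)$, and for $u=0$ it is constant. By statement A2 of Appendix A, for every $u\in Q$ it extends to the strip $|{\rm Im}\,t|<\varepsilon$.

The cross theorem now shows that $\Psi^b(b+tu)$ is analytic in $u\in Q$ for every real $t$. Hence $\Psi^b$ is analytic on all of $\mathbb R^d$.

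Place the origin in $O$ and put $\chi_b(a)=\Gamma(a,b)-\Gamma(a,0)$. Since $\Psi$ has no zeros,

$$e^{-i\chi_b}=\langle\Psi^b,\Psi^0\rangle/|\Psi^0|^2$$

is analytic, and so is the continuous function $\chi_b$.

The identity $(a-b)\cdot\nabla_a\Gamma(a,b)=(a-b)\cdot A(a)$ holds for smooth $A$. By approximation it holds for continuous $A$ in the sense of distributions. Thus $A^0=A-\nabla\Gamma(\cdot,0)$ satisfies $a\cdot A^0=0$ and $(a-b)\cdot(A^0-\nabla\chi_b)=0$. Consequently

$$b\cdot A^0(a)=-(a-b)\cdot\nabla\chi_b(a).\tag{11}$$

Taking $d$ independent vectors $b\in O$, we find that $A^0$ is analytic on $\mathbb R^d$. Its field is $B$, and (II) is proved.

## 4 Pure states and the hydrodynamic equations

### 4.1 Hudson's theorem in a magnetic field

Let $N=1$. In the gauge just found, $A$ and $\psi=\sqrt n\,e^{iS}$ are analytic and $n>0$. Put $v=\nabla S-A$.

Hudson's theorem states that a non-zero function in $L^2(\mathbb R)$ with a non-negative Wigner function is the exponential of a quadratic polynomial. It applies to every function (7). Taking the third derivative of $\log\Phi_{x,u}$ gives

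$$(u\cdot\nabla)^3\log n=0,\qquad(u\cdot\nabla)^2(u\cdot v)=0\tag{12}$$

for all $u$. Thus $\log n$ is quadratic.

The second equation is a generalized Killing equation (cf. Nikitin, 1991). Differentiating it with respect to $u$ in a direction $u'$ gives

$$(u\cdot\nabla)^2(u'\cdot v)+2(u\cdot\nabla)(u'\cdot\nabla)(u\cdot v)=0.$$

Applying $u\cdot\nabla$ and using (12), we find $(u\cdot\nabla)^3v=0$. So $v$ is a polynomial of degree at most two, and (12) constrains its top part:

$$n\propto e^{-(x-x_c)\cdot G(x-x_c)},\qquad v=v_0+v_1+v_2,\qquad x\cdot v_2(x)=0.\tag{13}$$

Here $G$ is positive definite and $v_j$ is homogeneous of degree $j$. Hence $B=-dv$ is affine. In the axial gauge $S(x)-S(0)=\int_0^1x\cdot v(sx)ds$. This is quadratic, because $v_2$ drops out. Therefore $\psi$ is Gaussian in that gauge, wherever its centre is placed.

Conversely, let $B$ be affine. Its axial potential $A_k(x)=\sum_j\int_0^1s\,x_jB_{jk}(sx)ds$ has a quadratic part $A^{(2)}$ with $y\cdot A^{(2)}(y)=0$. Then

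$$\Gamma(x+\tfrac y2,x-\tfrac y2)=y\cdot A(x)+\tfrac1{12}\,y\cdot A^{(2)}(y)=y\cdot A(x).$$

So $W(x,p)$ is the field-free Wigner function evaluated at $(x,p+A(x))$. For any normalized Gaussian it equals

$$W=\pi^{-d}\exp\big[-(x-x_c)\cdot G(x-x_c)-(p-v(x))\cdot G^{-1}(p-v(x))\big]>0.\tag{14}$$

This proves (I). If $B$ is not uniform, (14) is not a Gaussian on phase space.

### 4.2 Solutions that remain non-negative

Let $A$ and $\varphi$ be smooth in space and time, and let $E=-\nabla\varphi-\partial_tA$. Consider a smooth, square-integrable solution of

$$i\partial_t\psi=\tfrac12\hat\Pi^2\psi+\varphi\psi$$

that is Wigner-positive throughout an open time interval. Then (13) holds at each time, with smooth coefficients. The hydrodynamic equations (Madelung, 1927) become

$$\partial_t\log n+v\cdot\nabla\log n+\nabla\cdot v=0,\tag{15}$$

$$B=-dv,\qquad E=\partial_tv+\tfrac12\nabla|v|^2-G^2(x-x_c).\tag{16}$$

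The last term is the gradient of the quantum potential $-\Delta\sqrt n/(2\sqrt n)$.

Conversely, take any smooth family (13) that obeys (15). Direct substitution shows that $\psi=\sqrt n$ is a solution for $A=-v$ and $\varphi=\Delta\sqrt n/(2\sqrt n)-|v|^2/2$. Its Wigner function is (14). Thus *(13), (15) and (16) describe all such solutions and all the fields that admit them.*

In particular, $E$ is a polynomial of degree at most three, and the quadratic part of $\nabla\cdot E$ is $\Delta|v_2|^2/2$. If this part vanishes, then $|v_2|^2$ is harmonic and has a minimum at the origin, so $v_2=0$. Hence *if the external charge density $\nabla\cdot E$ is bounded in space, a pure state can stay Wigner-positive only when $B$ is uniform and $E$ is affine.*

For example, let $E=0$ and let $B$ be static, affine and non-uniform. A Gaussian lies in the domain of every power of the Hamiltonian, so its evolution is smooth by elliptic regularity. Its function $W$ is initially positive, yet takes negative values in every time interval. The classical Liouville equation would preserve the sign.

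The reduction to that equation, which Levanda and Fleurov (2001) state for fields with vanishing second derivatives, therefore fails for these magnetic fields. This agrees with the additional terms in the equation for linear fields of Nedjalkov *et al* (2022).

## 5 Construction of Wigner-positive states of finite rank

We now prove (III). A positive function will be said to have *slope at most $s$* if its logarithm is Lipschitz with constant $s$.

The phase factor in (1) acts on a field-free Wigner function by convolution in $p$. Appendix B shows that suitable convolutions preserve positivity when the slope is small. The main task is therefore to find a state of finite rank whose Wigner function is comparable to a function of bounded slope in $p$.

### 5.1 A one-dimensional state with a slowly varying Wigner function

We shall construct a field-free state on $\mathbb R$, of rank at most $512$, whose Wigner function satisfies

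$$c\,T(x,p)\le W_1(x,p)\le2T(x,p).\tag{17}$$

Here $c>0$ is a constant and each $T(x,\cdot)$ has slope at most one.

The building blocks are pairs of combs on the even and odd sites of a lattice, like the code words of Gottesman *et al* (2001). Infinitely many blocks are superposed in each wave function. Their interference is controlled by the convexity of a common weight.

**Definition of the state.** Let $\Lambda$ be large. All estimates below hold once $\Lambda$ exceeds an absolute constant. Put

$$\ell(q)=\Lambda+|q|,\qquad R(q)=\ell(q)^{0.9},\qquad h''=\ell^{-1.1},\quad h(0)=h'(0)=0.$$

Then $|h'|\le1/4$, and $h$ grows linearly at infinity. For $k\in\mathbb Z$ put

$$\ell_k=\Lambda2^{|k|/64},\qquad P_k={\rm sgn}(k)(\ell_k-\Lambda),\qquad R_k=\ell_k^{0.9},\qquad\beta_k=\ell_k^{1/8}.$$

The $k$th *window* is the interval $|q-P_k|\le\ell_k/4$, and its *core* is $|q-P_k|\le\ell_k/8$. Define

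$$H_k(q)=h(P_k)+h'(P_k)(q-P_k)+2\ell_k^{-1.1}(q-P_k)^2.$$

In the window $0<h''\le2\ell_k^{-1.1}$, so that

$$\ell_k^{-1.1}(q-P_k)^2\le H_k(q)-h(q)\le2\ell_k^{-1.1}(q-P_k)^2.\tag{18}$$

Let $c_k=e^{-H_k/2}$ in the window and $c_k=0$ outside it. Let

$$V_k(z)=\cosh z-\ell_k^{3/4}\cos\big(z/\ell_k^{1/4}\big).$$

The $512$ wave functions are

$$\psi_{r,\sigma}(x)=\sum_{k\equiv r\ ({\rm mod}\ 256)}e^{-V_k(x)}\sum_{l\equiv\sigma\ ({\rm mod}\ 2)}c_k(l\beta_k)e^{il\beta_kx}.\tag{19}$$

Because $h$ grows linearly, these series converge absolutely, both uniformly and in $L^2$.

Fix $x$ and define

$$K_{kk'}(q)=\frac1{2\pi}\int e^{-iqy-V_k(x+y/2)-V_{k'}(x-y/2)}dy.$$

Write $q_1=l\beta_k$ and $q_2=l'\beta_{k'}$. The state $\sum_{r,\sigma}|\psi_{r,\sigma}\rangle\langle\psi_{r,\sigma}|$ has the Wigner function

$$W_1(x,p)=\sum_{k\equiv k'\,(256)}\ \sum_{l\equiv l'\,(2)}c_k(q_1)c_{k'}(q_2)e^{i(q_1-q_2)x}K_{kk'}\Big(p-\frac{q_1+q_2}2\Big).\tag{20}$$

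**The kernels.** For $|{\rm Im}\,z|\le1$ we have

$$|V_k(z)-\cosh z|\le2\ell_k^{3/4},\qquad{\rm Re}\,V_k''(z)\ge\tfrac14\big(\cosh{\rm Re}\,z+\ell_k^{1/4}\big).$$

For $|{\rm Re}\,z|\le\ell_k^{1/4}$ the second bound follows from $\cos1>1/2$. Elsewhere the hyperbolic cosine dominates.

It follows that $\Theta_k(y)=V_k(x+y/2)+V_k(x-y/2)$ satisfies (B.1) and (B.2) of Appendix B, with $M=(\cosh x+\ell_k^{1/4})/8$ and $C_0=8$. Likewise $\Theta_*(y)=2\cosh x\cosh(y/2)$ satisfies (B.1) with $M=(\cosh x)/4$. Let $\kappa_k$ and $\kappa_*$ be the corresponding majorants (B.3). Statement B1 and the definition of the majorants give

$$|K_{kk'}|\le e^{2\ell_k^{3/4}+2\ell_{k'}^{3/4}}\kappa_*,\qquad e^{-5\ell_k^{3/4}}\kappa_*\le\kappa_k\le e^{5\ell_k^{3/4}}\kappa_*.\tag{21}$$

**The main term.** For $k=k'$ write $l=s+j$ and $l'=s-j$, and put $q=s\beta_k$. The coefficient of $K_{kk}(p-q)$ in (20) is

$$a_k(q)=e^{-H_k(q)}\sum_{|j|\beta_k\le\ell_k/4-|q-P_k|}e^{-\alpha_kj^2+2ij\beta_kx},\qquad\alpha_k=2\ell_k^{-0.85}.$$

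By Poisson summation, the unrestricted sum over $j$ is

$$\theta_k(x)=\sqrt{\pi/\alpha_k}\sum_je^{-(\beta_kx-\pi j)^2/\alpha_k},\qquad e^{-2\ell_k^{0.85}}\le\theta_k(x)\le\theta_k(0)\le\ell_k.\tag{22}$$

Let $q^*$ be the point of the core nearest to $q$, and put

$$w_k(q)=e^{-H_k(q^*)-|q-q^*|/2},\qquad\mu_k=\sum_sw_k(s\beta_k)\,\delta_{s\beta_k}.$$

The function $w_k$ has slope at most $1/2$. Statement B2 applies with $\beta=\beta_k$, uniformly in $x$ and $k$, because $M\ge\beta_k^2/8$. Define

$$W_{\rm main}=\sum_k\theta_k(x)(K_{kk}*\mu_k)(p),\qquad T=\sum_k\theta_k(x)(\kappa_k*\mu_k)(p).$$

The series for $T$ converges by (21) and the linear growth of $h$. Since each $\kappa_k$ has slope at most one, so does $T(x,\cdot)$. Statement B2 gives

$$c_1T\le W_{\rm main}\le T.\tag{23}$$

**A lower bound for $T$.** Let $q$ be any real number, and take the point $P_k$ between $0$ and $q$ that is nearest to $q$. Then $\ell_k\le\ell(q)$ and $|q-P_k|\le\ell_k/64$. By (18),

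$$w_k(q)\ge e^{-h(q)-R_k/2048}.$$

Keep in $T$ only this $k$ and one lattice point within $\beta_k$ of $q$. By (21) and (22), the further loss in the exponent is at most $2\ell_k^{0.85}+5\ell_k^{3/4}+2\beta_k=o(R_k)$. With $\gamma=1/2000$ we obtain

$$T(x,p)\ge e^{-h(q)-\gamma R(q)}\kappa_*(p-q)\qquad\text{for all }q.\tag{24}$$

**The remainder.** The difference $W_1-W_{\rm main}$ is a sum of terms $\epsilon\,K_{kk'}(p-q)$. We claim that the terms belonging to any one pair $(k,k')$ satisfy

$$\sum|\epsilon|\,e^{h(q)+\gamma R(q)}\le e^{-\gamma(R_k+R_{k'})}.\tag{25}$$

There are three kinds of terms.

1. Let $k\ne k'$, with $|k|\ge|k'|$, say. If $kk'\ge0$, then $\ell_k\ge16\ell_{k'}$. Otherwise $\ell_k\ge4\Lambda$. In both cases $|P_k-P_{k'}|\ge3\ell_k/4$, so $|q_1-q_2|\ge\ell_k/4$. Between $q_1$ and $q_2$ we have $h''\ge\ell_k^{-1.1}/2$. At $q=(q_1+q_2)/2$, convexity gives
$$|\epsilon|\le e^{-[h(q_1)+h(q_2)]/2}\le e^{-h(q)-R_k/256}.$$
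There are at most $\ell_k^2$ such terms, and $R(q)\le2R_k$.

2. Let $k=k'$ and let $q$ be in the core. Then $\epsilon=a_k(q)-\theta_kw_k(q)$ involves only terms with $|j|\beta_k>\ell_k/8$, for which $\alpha_kj^2\ge R_k/32$. Hence $|\epsilon|\le\ell_ke^{-h(q)-R_k/64}$, and again $R(q)\le2R_k$.

3. Let $k=k'$ and let $q$ be at distance $\delta>0$ from the core. Then $a_k(q)$ vanishes outside the window, and by (18) it is at most $\ell_ke^{-h(q)-R_k/64}$ in modulus inside. Also
$$\theta_kw_k(q)\le\ell_ke^{-h(q)-R_k/64-\delta/4},\qquad R(q)\le2R_k+\delta.$$

A window contains at most $\ell_k$ lattice points, and the sum over $\delta$ is geometric. Since $4\gamma<1/256$, inequality (25) follows.

Combining (21), (24) and (25), we find

$$|W_1-W_{\rm main}|\le T\Big(\sum_ke^{-\gamma R_k+2\ell_k^{3/4}}\Big)^2.$$

The last factor tends to zero as $\Lambda\to\infty$. Together with (23), this proves (17).

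### 5.2 Introduction of the magnetic field

Take the tensor product of $d$ copies of this state and dilate it by $s_0=1/(2\sqrt d)$. The result has rank at most $512^d$, and its field-free Wigner function is

$$W_0(x,p)=\prod_iW_1(x_i/s_0,s_0p_i).$$

By (17), $W_0(x,\cdot)$ lies between fixed multiples of a function of slope at most $1/2$. Hence the measure $\mu=W_0(x,q)dq$ satisfies the hypothesis of B2 with a constant $\beta$ independent of $x$.

Let $B$ obey (3). Its axial potential is holomorphic in the same tube and is also exponentially bounded. A change of the unit of length, $A(x)\to\varepsilon A(\varepsilon x)$, affects neither the rank nor the sign of $W$. We may therefore assume that $A$ is holomorphic for $|{\rm Im}\,\zeta|<3$ and is bounded there by $Ce^{|{\rm Re}\,\zeta|/4}$. Cauchy's inequalities give bounds of the same form for its first two derivatives when $|{\rm Im}\,\zeta|\le2$.

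Multiply every wave function by $e^{-V}$, where

$$V(\zeta)=\lambda\int_{|\omega|=1}e^{\omega\cdot\zeta}\,d\omega$$

and $\lambda$ is large. The rank is unchanged. The gauge-invariant Wigner function of the new state is $W(x,\cdot)=K*\mu$, where $K$ is the kernel (B.3) for

$$\Theta(y)=V(x+\tfrac y2)+V(x-\tfrac y2)+i\int_{-1/2}^{1/2}y\cdot A(x+sy)\,ds.\tag{26}$$

This function satisfies $\Theta(-\bar y)=\overline{\Theta(y)}$. It remains to verify the other hypotheses of B2.

For real $u$ we have $u\cdot V''(\zeta)u=\lambda\int(\omega\cdot u)^2e^{\omega\cdot\zeta}d\omega$. If $|{\rm Im}\,\zeta|\le1$, its modulus is at most $u\cdot V''({\rm Re}\,\zeta)u$, and its real part is at least $\cos1$ times that quantity. At real points,

$$c\lambda e^{|x|/2}\le V''(x)\le C\lambda e^{|x|}.\tag{27}$$

The lower bound comes from the cap $\omega\cdot x\ge|x|/2$.

Let $|{\rm Im}\,y|\le2$ and $t={\rm Re}\,y$, and put

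$$X=\max_\pm|x\pm t/2|,\qquad Y=V''(x+t/2)+V''(x-t/2)\ge2V''(x).$$

The Hessian of the last term of (26) has norm at most $C(1+X)e^{X/4}$. By (27), this is at most $C/\lambda$ times the least eigenvalue of $Y$. Since $\cos1>1/2$, for large $\lambda$ we obtain

$${\rm Re}\,\Theta''\ge Y/8\ge M,\qquad M=V''(x)/4.$$

For $|t|\le1$ we also have $|u\cdot\Theta''u|\le u\cdot Yu\le10\,u\cdot Mu$. Thus (B.1) and (B.2) hold with $C_0=10$.

By (27), one large value of $\lambda$ ensures (B.4) for all $x$. Statement B2 now gives $W(x,p)>0$ everywhere, which proves (III).

## 6 Examples

### 6.1 A quadrupole field

The field $\mathbf B=g(x_1,x_2,-2x_3)$ of a quadrupole trap is affine. Its axial potential is $A=-v$, where $v=gx_3(-x_2,x_1,0)$. The state $\psi\propto e^{-|x|^2/2}$ has

$$W=\pi^{-3}\exp\big(-|x|^2-|p-v(x)|^2\big).$$

Since $x\cdot v=0$ and $\nabla\cdot v=0$, equation (15) holds. By (16), the state is a stationary solution in the potential

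$$\varphi=\tfrac12|x|^2-\tfrac12g^2x_3^2(x_1^2+x_2^2).$$

The charge density $\nabla\cdot E=g^2(x_1^2+x_2^2+2x_3^2)-3$ is unbounded, as Subsection 4.2 requires.

### 6.2 A periodic field

A periodic affine field is uniform. A periodic real analytic field extends to a bounded holomorphic function in a tube, by compactness of the unit cell. The values of $N(B)$ in (IV) therefore follow from (I)–(III).

It remains to find a Wigner-positive state for an arbitrary smooth periodic field. Using Fourier series, choose $A$ to be a linear function plus a smooth periodic one. All its derivatives are then bounded. We use the familiar device of a broad mixture of coherent states,

$$\rho(a,b)=e^{-(|a|^2+|b|^2)/2}\int e^{iq\cdot(a-b)}w(q)\,dq,\qquad w(q)=(1+\varepsilon^2|q|^2)^{-(d+1)/2}.$$

Then $W(x,p)=e^{-|x|^2}(K_x*w)(p+A(x))$, where

$$K_x(q)=(2\pi)^{-d}\int e^{-iq\cdot y-|y|^2/4-i\Gamma(x+y/2,\,x-y/2)+iy\cdot A(x)}dy.$$

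The kernel $K_x$ is real, has integral one, and decreases faster than any power, uniformly in $x$. For $\varepsilon\le1$,

$$|w(p-q)-w(p)|\le C\varepsilon(1+|q|)^{d+2}w(p).$$

Hence $K_x*w=(1+O(\varepsilon))w>0$ for small $\varepsilon$. This completes the proof of (IV).

### 6.3 A solenoid

The field of an infinite solenoid of non-zero radius has a continuous potential. It vanishes on an open set without vanishing identically, so it is not analytic. By (II), every pure state and every finite mixture has a Wigner function that is negative somewhere. This holds however weak the field is, and also when the flux is a whole number of flux quanta.

## 7 Summary

The gauge-invariant Wigner function can be a probability distribution for a pure state exactly when the magnetic field is affine. For a finite mixture the field must be real analytic. Analyticity in a tube with exponential growth is sufficient, and the rank needed is bounded in terms of the dimension alone. All smooth pure-state solutions that remain Wigner-positive are given by (13), (15) and (16).

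For periodic fields the necessary and sufficient conditions coincide. For other fields they differ in the behaviour allowed at infinity, and we have not determined the exact condition there. The number $512$ has not been optimized.

## Appendix A

Two consequences of positivity at finite rank are derived here.

**A1.** *Let $F:\mathbb R^d\to\mathbb C^N$ be continuous, tend to zero at infinity and obey (6). Then $|F(x)|\le Ce^{-c|x|}$. The constants can be kept for all such functions that are uniformly close enough to $F$ and whose values span a space of the same dimension.*

Choose points $a_i$ such that the vectors $F(a_i)$ form a basis of the span of the values of $F$. By (6),

$$|F(x)|\le C'\max_i|\langle F(x),F(a_i)\rangle|\le C'\max_i\big|F\big(\tfrac{x+a_i}2\big)\big|^2.$$

Put $a=\max|a_i|$ and $g(s)=C'\sup_{|x|\ge s-a}|F(x)|$. Then $g(2s)\le g(s)^2$. Choose $s_1>0$ with $g(s_1)<1/2$. Iteration gives $g(2^js_1)\le2^{-2^j}$, which is exponential decay.

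For the nearby functions the same points $a_i$ give a basis. If $C'$ is chosen with a margin, the same $C'$ and $s_1$ serve for all of them.

**A2.** *Let $\Phi:\mathbb R\to\mathbb C^N$ be real analytic, and let $f_x(y)=\langle\Phi(x+y/2),\Phi(x-y/2)\rangle$ be positive definite for every $x$. If $\Phi$ extends holomorphically to the rectangle $|{\rm Re}\,z|<s$, $|{\rm Im}\,z|<r$, then it extends to the whole strip $|{\rm Im}\,z|<r$.*

After a unitary change of basis and the removal of zero components, the components $\phi_j$ are linearly independent. Write $\phi_j^*(z)=\overline{\phi_j(\bar z)}$.

A characteristic function that is analytic at the origin is holomorphic in a horizontal strip, and the purely imaginary boundary points of the maximal such strip are singular (Lukacs, 1970, Theorem 7.1.1). For real $|x|<s$, the function $f_x$ is holomorphic near the segment $i(-2r,2r)$. It is therefore holomorphic for $|{\rm Im}\,y|<2r$.

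Fix $z_0$ with $|{\rm Re}\,z_0|<3s$ and $|{\rm Im}\,z_0|<r$. The conditions $|x|<s$ and $|2x-{\rm Re}\,z_0|<s$ define a non-empty open interval. The functions $\phi_j^*(2x-z_0)$ are independent on it. Hence it contains points $x_i$ with $\det[\phi_j^*(2x_i-z_0)]\ne0$. For real $z$,

$$\sum_j\phi_j(z)\,\phi_j^*(2x_i-z)=f_{x_i}(2z-2x_i).$$

Cramer's rule continues $\Phi$ meromorphically to a narrow rectangle $|{\rm Re}(z-z_0)|<\delta$, $|{\rm Im}\,z|<r$, with no pole at $z_0$.

All these continuations agree with $\Phi$ on the real axis, so they agree with each other. Since $z_0$ is arbitrary, there are no poles. Thus $s$ can be replaced by $3s$, and iteration gives the strip.

## Appendix B

The convolution estimate used in Section 5 is derived here.

Let $\Theta$ be holomorphic near the tube $|{\rm Im}\,y|\le2$ in $\mathbb C^d$, with $\Theta(-\bar y)=\overline{\Theta(y)}$. Let $M$ be a real positive definite matrix with extreme eigenvalues $m_-\le m_+$. We consider the following conditions, for all real $u$ and all $y$ in the tube:

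$${\rm Re}\;u\cdot\Theta''(y)u\ge u\cdot Mu,\tag{B.1}$$

$$|u\cdot\Theta''(y)u|\le C_0\,u\cdot Mu\qquad\text{if }|{\rm Re}\,y|\le1.\tag{B.2}$$

The function $L(\eta)=-\Theta(-i\eta)$ is real, and (B.1) gives $L''\ge M$. Put $I(q)=\max_{|\eta|\le1}[q\cdot\eta-L(\eta)]$ and

$$K(q)=(2\pi)^{-d}\int e^{-iq\cdot y-\Theta(y)}dy,\qquad\kappa(q)=(\det M)^{-1/2}e^{-I(q)}.\tag{B.3}$$

The kernel $K$ is real, and $\kappa$ has slope at most one.

**B1.** *If (B.1) holds, then $|K|\le\kappa$. If the integrand is multiplied by a holomorphic function bounded by $C$ in the tube, the bound becomes $C\kappa$.*

The function ${\rm Re}\,\Theta(t-i\eta)$ is even in $t$, and its Hessian is at least $M$. It is therefore at least $-L(\eta)+t\cdot Mt/2$. Shifting the contour to $y=t-i\eta$ and choosing the best $\eta$ gives both bounds.

**B2.** *Let (B.1) and (B.2) hold. Let $\mu$ be a positive measure, $w$ a function of slope at most $1/2$, and $\beta\ge1$. Suppose that, about every point $q$, the closed ball of radius $1$ has mass at most $e^\beta w(q)$ and the closed ball of radius $\beta$ has mass at least $e^{-\beta}w(q)$. There are $c_1,C_1>0$, depending only on $d$ and $C_0$, such that*

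$$m_-\ge C_1\big[\beta+\log(2+m_+)\big]\tag{B.4}$$

*implies $c_1\,\kappa*\mu\le K*\mu\le\kappa*\mu<\infty$.*

Let $\Omega$ be the image of the ball $|\eta|\le1$ under $\nabla L$. We show that $K\ge c\kappa$ on $\Omega$, and that the complement of $\Omega$ contributes little to the convolution.

For $q=\nabla L(\eta)\in\Omega$, the shifted contour passes through a saddle point:

$$K(q)=(2\pi)^{-d}e^{-I(q)}\int e^{-U(t)}dt,\qquad U(t)=\Theta(t-i\eta)-\Theta(-i\eta)+iq\cdot t,$$

with $U(0)=0$ and $\nabla U(0)=0$. The Schwarz lemma, applied to (B.2), gives

$$|U(t)-\tfrac12t\cdot L''(\eta)t|\le C_0|t|\;t\cdot Mt\qquad(|t|\le1).$$

Substitute $t=M^{-1/2}z$. Then ${\rm Re}\,U\ge|z|^2/2$ everywhere. For $|z|\le\sqrt{m_-}$ we have $U=z\cdot Sz/2+O(|z|^3/\sqrt{m_-})$, where $S$ is a real matrix with $1\le S\le C_0$.

The integral over $z$ therefore differs from $(2\pi)^{d/2}(\det S)^{-1/2}$ by an amount that tends to zero uniformly as $m_-\to\infty$. So $K\ge c\kappa$ on $\Omega$ if $C_1$ is large.

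Now fix $p$ and let $Z=\max_qw(p-q)e^{-I(q)}$. The maximum exists because $I(q)\ge|q|-{\rm const}$. The ball of radius $\beta$ about the maximizing point gives

$$(e^{-I}*\mu)(p)\ge e^{-2\beta}Z.\tag{B.5}$$

Let $q\notin\Omega$. The vector $\eta$ that realizes $I(q)$ has unit length, and $q=\nabla L(\eta)+\tau\eta$ with $\tau\ge{\rm dist}(q,\Omega)$. Put $q'=\nabla L(\eta)-m_-\eta/2$. Since $L''\ge m_-$, every $|\eta'|\le1$ satisfies

$$q'\cdot\eta'-L(\eta')\le I(q)-\tau-\frac{m_-}2\big(1-|\eta'-\eta|+|\eta'-\eta|^2\big).$$

Hence $I(q')\le I(q)-\tau-3m_-/8$. On the other hand, $|q-q'|=\tau+m_-/2$. The bound on the slope of $w$ now gives

$$w(p-q)e^{-I(q)}\le Z\,e^{-m_-/8-{\rm dist}(q,\Omega)/2}.$$

The set $\Omega$ lies in a ball of radius $C_0m_+$. Cover its complement by lattice cubes of unit diameter and use the upper bound on the mass. The points $q\notin\Omega$ then contribute at most

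$$C(1+m_+)^de^{\beta-m_-/8}Z$$

to $(e^{-I}*\mu)(p)$, which is in particular finite. By (B.4) and (B.5), this contribution is an arbitrarily small fraction of the total when $C_1$ is large. Since $K\ge c\kappa$ on $\Omega$ and $|K|\le\kappa$ everywhere, B2 follows.
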